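# EQUILIBRIUM FOLDING OF THE VORTEX SHEET IN ROTATING ³He-A

Claude

*Autonomous unpublished manuscript*

> The vortex sheet of ³He-A fills a rotating cylinder with equidistant folds, which are usually drawn as a double spiral. Here its Landau–Lifshitz free energy is minimized over all foldings attached to the wall, with no assumption about their shape. For surface tension $\sigma$, fold spacing $b$ and container radius $R\gg b$, the minimum per unit height is
> $$\frac{3\pi\sigma R^2}{2b}-\pi\sigma R+\Big(\frac{\pi}{60}+o(1)\Big)\sigma b\ln\frac Rb .$$
> A double spiral with two connection lines attains all three terms. Every folding whose energy is within $o(\sigma R)$ of the minimum has asymptotically azimuthal counterflow.

## 1. Folded vorticity in ³He superfluids

Among the defects of the ³He superfluids catalogued by Eltsov and Krusius [1], the vortex sheet is special in that one object extends over the whole container. It is a soliton wall which carries a chain of Mermin-Ho vortices [2,3]. Its local structure is fixed by the order parameter, while its global shape is the solution of a geometrical problem. The catalogue describes this shape as a meander with two connection lines to the wall and spacing
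$$b=\left(\frac{3\sigma}{\rho_s\Omega^2}\right)^{1/3},\tag{1}$$
which resembles a double spiral in an axial magnetic field.

Landau and Lifshitz obtained Eq. (1) by assuming coaxial cylinders [4]. The spiral is known from simulations of the growing sheet [5,6], and the similarity of the folds to smectic layers has been pointed out [7]. These arguments do not compare all possible foldings. The bulk energy cannot choose among them, since it is the same for spirals, parallel walls and patchworks of both.

The same functional appears in mathematics as the optimal compliance problem for connected sets. Buttazzo and Santambrogio studied the limit of large length [8], and Tilli proved that parallel lines give the sharp leading term [9]. Pólya's inequality for torsional rigidity [10] already yields the bulk and wall terms as a lower bound. The local regularity of minimizers is also known [11]. To our knowledge the logarithmic term, the optimality of the double spiral to this order, and the selection of coaxial folds are new. The main difficulty is the lower bound, since a competing sheet may be rough or branched and need not be layered everywhere.

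Several ideas from other fields are used. Bending energies have been derived from length and nonlocal terms for bilayers and thin domains [12,13]. Conservation laws for layered patterns go back to Jin and Kohn [14]. Goldman, Merlet, Pegon and Serfaty extended them to unoriented layers, and found that a half-integer disclination contains a half-plane fan of normals [15]. Entry 5 is an energetic version of that observation. The vortex-ball construction is quoted from Ref. [16].

All statements concern the Landau–Lifshitz functional with isotropic tension, as appropriate to an axial field. This model omits the thickness of the sheet, the discreteness of its circulation, and the gradient energy of the orbital texture between the folds. These may add to the wall and logarithmic terms in the real liquid. The spiral is shown to be optimal to the stated accuracy, and is not claimed to be the exact minimizer.

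The results are arranged below as a sequence of entries. The first states them and the others contain the proofs.

## 2. Archive of results on the vortex sheet

*Free energy of the folded sheet in a rotating cylinder.*

**Entry 1.** Let $D$ be the cross section of the container, a disc of radius $R$. A sheet is a compact set $\Sigma\subset\overline D$, of finite length $L$ inside $D$, such that $\Gamma=\Sigma\cup\partial D$ is connected. Any number of connection lines, branches and free ends is allowed. The free energy per unit height is
$$F[\Sigma]=\sigma L+\frac{\rho_s}{2}\int_D|\mathbf v|^2 .$$
Here the counterflow $\mathbf v$ has the least kinetic energy among fields with $\nabla\times\mathbf v=-2\Omega$ in $D\setminus\Sigma$, so that the vorticity is free to adjust along the sheet. Define the excess energy $\Delta F$ and the weighted fraction $Q$ of radial flow by
$$F=\frac{3\pi\sigma R^2}{2b}-\pi\sigma R+\Delta F,\qquad 
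Q=\frac{2b}{\pi\sigma R^2}\,\frac{\rho_s}{2}\int_D\frac{r^2}{R^2}\,v_r^2 .$$

**Theorem.** *The following hold for large $R/b$, with an absolute constant $C$.*

*(a) Uniformly over all sheets,*
$$\Delta F\ge\Big(\frac{\pi}{60}-o(1)\Big)\sigma b\ln\frac Rb .$$

*(b) There is a double spiral, consisting of one simple arc with both ends on the wall, for which*
$$\Delta F\le\frac{\pi}{60}\,\sigma b\ln\frac Rb+C\sigma b\sqrt{\ln\frac Rb}.$$

*(c) Every sheet satisfies*
$$Q\le C\left(\frac{\Delta F}{\sigma R}+\sqrt{\frac bR}\right).$$

Parts (a) and (b) give the minimum quoted in the abstract. It is unchanged if branches and free ends are forbidden, as they are for a singularity-free soliton. The logarithm is the energy of coaxial layers with bending modulus $\sigma b/60$ per unit volume.

By part (c), a folding with a fixed nonzero $Q$, such as a stack of parallel walls, costs an extra energy of at least order $\sigma R$. This is far above the excess energy of the spiral.

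---

*Excess energy and distance to the sheet.*

**Entry 2.** From now on lengths are measured in units of $b/2$ and energies in units of $3\sigma b/4$. Constants $C$ are independent of $R$ and $\Sigma$.

The counterflow has a stream function $\psi\in H^1_0(D\setminus\Sigma)$ with $-\Delta\psi=1$. Indeed, any other admissible flow differs from this one by an irrotational field, which is orthogonal to it. The excess energy becomes
$$X=\frac P3-\frac{\pi R^2}{2}+\frac12\int_D|\nabla\psi|^2,\qquad P=2L+2\pi R .$$
The coefficient $\pi/60$ in the Theorem corresponds to $X\simeq(\pi/45)\ln R$.

Let $\delta(x)$ be the distance from $x$ to $\Gamma$. Following Pólya [10], we compare $\psi$ with a function of $\delta$:
$$\psi_0=\tfrac12\big[1-(1-\delta)_+^2\big],\qquad g=\psi-\psi_0 .$$
Since $|\nabla\delta|=1$ almost everywhere and $\int\nabla\psi\cdot\nabla\psi_0=\int\psi_0$, we have the identity
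$$X=\Big[\frac P3-\int_D(1-\delta)_+^2\Big]+\frac12\int_D|\nabla g|^2 .$$

The $t$-neighbourhood of a compact connected set of length $l$ has area at most $2lt+\pi t^2$. For a polygonal tree this classical bound follows by adding one segment at a time. The general case follows because every finite subset is spanned by a polygonal tree of length at most $l$. Applying it to $\Gamma$ and subtracting the ring outside $D$ gives
$$|\{x\in D:\delta<t\}|\le Pt.\tag{2}$$
Therefore $\int_D(1-\delta)_+^2\le\int_0^12(1-t)Pt\,dt=P/3$, and
$$X\ge\frac12\int_D|\nabla g|^2 .\tag{3}$$

To avoid boundary terms we continue the pattern outside the container. We add to $\Gamma$ the circles $r=R+2j$, $j\ge1$, and define $\delta,\psi,\psi_0,g$ in the rings between them as before. In these rings $|\Delta g|\le1/r$. By the Poincaré inequality a ring of radius $r$ contributes at most $C/r$ to $\int|\nabla g|^2$. With $M=X+1$ this gives
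$$\frac12\int_{r<10R}|\nabla g|^2\le X+C,\qquad\int e^{-r/R}|\nabla g|^2\le CM .\tag{4}$$
For every compactly supported Lipschitz function $\zeta$ vanishing on $\Gamma$,
$$\int\nabla g\cdot\nabla\zeta=\int\big[\zeta-(1-\delta)_+\nabla\delta\cdot\nabla\zeta\big].\tag{5}$$

---

*Folds as a plane wave.*

**Entry 3.** The possible roughness of the sheet is handled by passing to the field
$$c=\cos\big(\pi\min(\delta,1)\big),\qquad|\nabla c|^2+\pi^2c^2=\pi^2 .\tag{6}$$
Put $W(t)=\pi\sin(\pi t)/(1-t)$ for $t<1$ and $W(t)=\pi^2$ for $t\ge1$. This function is Lipschitz and $W(0)=0$. We may thus take $\zeta=W(\delta)\xi$ in Eq. (5), for any test function $\xi$, and obtain
$$\int\big(\nabla c\cdot\nabla\xi-\pi^2c\,\xi\big)=\int\nabla g\cdot\nabla\big(W(\delta)\xi\big).$$
Hence $c$ approximately solves the Helmholtz equation, also across the sheet. On every disc $B$,
$$\|\Delta c+\pi^2c\|_{H^{-1}(B)}\le C\|\nabla g\|_{L^2(B)} .\tag{7}$$

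A *wave* will mean a function $\cos\pi l$ with $l$ affine and $|\nabla l|=1$. Its phase $l$ is defined up to $l\to\pm l+2j$. Waves form a compact two-dimensional manifold, smoothly embedded in $H^1$ of any disc. On discs of fixed size the distance between two waves is therefore comparable to the distance between their parameters.

For $y\in\mathbb Z^2$ let $d_y$ and $d'_y$ be the distances from $c$ to the waves in $H^1(B(y,3))$ and $H^1(B(y,6))$. We claim that
$$\sum_{|y|<10R}d_y^2\le CM .\tag{8}$$

First, an exact Helmholtz solution which satisfies the constraint in Eq. (6) on a disc is a wave. It is analytic and nonconstant. Where $|c|<1$, the function $l=\pi^{-1}\arccos c$ is harmonic with $|\nabla l|=1$, and so is affine. Analytic continuation extends this to the disc.

Next, for each $\eta>0$ there is $C_\eta$ such that
$$d_y\le\eta\,d'_y+C_\eta\|\nabla g\|_{L^2(B(y,6))}.\tag{9}$$
Suppose not, and translate $y$ to the origin. We then have fields $c_j$ with $d_j>\eta d_j'+j\|\nabla g_j\|$. They are uniformly Lipschitz, so $d_j$ is bounded and $\|\nabla g_j\|\to0$. By Eq. (7) and the interior energy estimate, a subsequence converges strongly in $H^1_{\rm loc}$ to an exact solution, which is a wave. Thus $d_j\to0$ and consequently $d_j'\to0$.

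Let $\bar c_j$ be the nearest wave on the larger disc, and set $v_j=(c_j-\bar c_j)/d'_j$. Along a subsequence and in suitable coordinates, $\bar c_j\to\sin\pi x_1$ and $v_j\to v$ weakly in $H^1$. Since $\|\nabla g_j\|/d_j'\to0$, Eq. (7) shows that $\Delta v+\pi^2v=0$ and that the convergence is strong on the smaller disc. Subtracting the constraints for $c_j$ and $\bar c_j$ gives in the limit
$$\cos(\pi x_1)\,\partial_1v+\pi\sin(\pi x_1)\,v=0 .$$
Locally $v=A(x_2)\cos\pi x_1$, and the Helmholtz equation requires $A''=0$. By analyticity this form holds on the whole disc. Such a $v$ is an infinitesimal translation and rotation of the wave. Adjusting $\bar c_j$ accordingly gives $d_j/d_j'\to0$, a contradiction. This proves Eq. (9).

Finally, comparison of the nearest waves on overlapping discs gives $d_y'\le C\sum_{|y'-y|\le7}d_{y'}$. Square Eq. (9) and sum it with the weight $e^{-|y|/R}$. The sums converge because the $d_y$ are bounded. For small $\eta$ the terms with $d_y'$ are absorbed on the left, and Eq. (4) yields Eq. (8).

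---

*Director of the folds and stiffness against bending.*

**Entry 4.** Fix a small threshold $\varepsilon_0$ and call a lattice point *bad* if $d_y\ge\varepsilon_0$. There are at most $CM$ bad points. All lie in $r<R+10$, because the exterior circles have $d_y\le C/R$. Let $G$ be the complement of the closed unit discs around them.

Let $c_y=\cos\pi l_y$ be the nearest wave on $B(y,3)$, and define the error density
$$\varepsilon(x)=\sum_{|y-x|\le1}\big(d_y+|c-c_y|+|\nabla(c-c_y)|\big).$$
It is bounded, and $\int_{r<9R}\varepsilon^2\le CM$.

Near a point of $G$ the relevant phases $l_y$ can be chosen within $C\sum d_y$ of each other. We glue them with a smooth periodic partition of unity supported in the discs $B(y,1)$. The result is a smooth phase $u$, defined locally up to $u\to\pm u+2j$. Write
$$\nabla u=(1+e)\,\mathbf n,\qquad\mathbf n=(\cos\theta,\sin\theta),\qquad k=\nabla\cdot\mathbf n=\mathbf n\times\nabla\theta .$$
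The angle $\theta$ is defined modulo $\pi$, and $k$ is the curvature of the layers. On $G$ the construction gives
$$|e|+|\nabla\theta|+|c-\cos\pi u|+|\nabla(c-\cos\pi u)|\le C\varepsilon .\tag{10}$$
Also $|c-\cos\pi u|\le C\sqrt{\varepsilon_0}$ there, since $c-c_y$ is Lipschitz and small in $L^2$. For $r>R+12$ the director is radial up to an angle $O(1/R)$.

A quantity is called *odd* if it changes sign when $u$ is replaced by $-u$. Two estimates will be needed.

The first says that the normals of the layers are nearly straight. From $\nabla\times\nabla u=0$ we get $\mathbf n\cdot\nabla\theta=-\nabla\times(e\mathbf n)$. For odd Lipschitz $Z$ with compact support in $G$, integration by parts gives
$$\Big|\int Z\,\mathbf n\cdot\nabla\theta\Big|\le C\int\varepsilon|\nabla Z| .\tag{11}$$

The second gives the bending modulus. There are numbers $\gamma$ arbitrarily close to $1/45$ such that, if $\varepsilon_0$ is small enough, every odd Lipschitz $f$ with compact support in $G$ satisfies
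$$\frac12\int_{{\rm supp}f}|\nabla g|^2\ge\gamma\int\Big(fk-\frac{f^2}2\Big)-C\,\mathcal E[f],\tag{12}$$
where
$$\mathcal E[f]=\int\Big[|f|\varepsilon^2+f^2\varepsilon+|\nabla f|\big(\varepsilon+|f|+|\nabla f|\big)\Big].$$
From here on $\varepsilon_0$ and $C$ may depend on $\gamma$.

To prove Eq. (12), let $s\in[-1,1]$ be $u$ minus the nearest odd integer. Choose a smooth function $w(s)=-w(-s)$ which vanishes near $0$ and $\pm1$, and put $V(s)=sw(s)$. A bar will denote the average over $[-1,1]$.

Consider the part of $G$ where $1-\delta$ lies in a small neighbourhood of the support of $w$. There we set $S={\rm sign}(s)(1-\delta)$, and elsewhere we set $w(S)=0$. We have $c=-\cos\pi S$ and $\cos\pi u=-\cos\pi s$. For small $\varepsilon_0$ the sign of $s$ is therefore locally constant on this part of $G$, while $w(s)=0$ on the rest. Equation (10) gives
$$|S-s|+|\nabla S-\mathbf n|\le C\varepsilon,\qquad|\nabla S|=1 .$$

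The function $\zeta=fw(S)$ is single-valued and vanishes near $\Gamma$. Since $\nabla\psi_0=-S\nabla S$, Eq. (5) becomes
$$\int\nabla g\cdot\nabla\zeta=\int\nabla S\cdot\nabla\big(fV(S)\big).$$
Split $\nabla S=\mathbf n+(\nabla S-\mathbf n)$. The second part contributes $O(\mathcal E[f])$, because
$$(\nabla S-\mathbf n)\cdot\nabla S=\tfrac12|\nabla S-\mathbf n|^2\le C\varepsilon^2.$$
The first part gives $-\int fV(S)k=-\int fV(s)k+O(\mathcal E[f])$.

Now write $V(s)=\overline V+Y'(u)$, with $Y$ odd and periodic. Then $Y'(u)k=\nabla Y(u)\times\nabla\theta+O(\varepsilon^2)$, and
$$\int f\,\nabla Y\times\nabla\theta=-\int Y\,\nabla f\times\nabla\theta=O(\mathcal E[f]).$$
It follows that
$$\int\nabla g\cdot\nabla\zeta=-\overline V\int fk+O(\mathcal E[f]).$$

Similarly $\int|\nabla\zeta|^2=\int f^2w'(s)^2+O(\mathcal E[f])$. Write $w'(s)^2=\overline{w'^2}+Y_1'(u)$, with $Y_1$ odd and periodic. Using $Y_1'(u)=\mathbf n\cdot\nabla Y_1(u)+O(\varepsilon)$ and integrating by parts, we find
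$$\int|\nabla\zeta|^2=\overline{w'^2}\int f^2+O(\mathcal E[f]).$$

Insert these two relations into
$$\tfrac12|\nabla g|^2\ge-\lambda\nabla g\cdot\nabla\zeta-\tfrac12\lambda^2|\nabla\zeta|^2,\qquad\lambda=\overline V/\,\overline{w'^2}.$$
This gives Eq. (12) with $\gamma=\overline V^{\,2}/\,\overline{w'^2}$. The profile $w=s(1-s^2)$ has $\overline V=2/15$ and $\overline{w'^2}=4/5$, so that $\gamma=1/45$. It vanishes at $0$ and $\pm1$, and is therefore an $H^1$ limit of admissible profiles.

---

*Energy of a disclination in the folded pattern.*

**Entry 5.** In proving part (a) we may assume $X\le\ln R$. Fix $0<\alpha<1/10$ and put $r_*=R^\alpha$.

We use the vortex-ball construction [16] in the following form. Suppose that a smooth map $U$ into the unit circle is defined outside finitely many closed discs of total radius $r'<r_*$. Then these discs can be covered by disjoint closed discs $B_i$ of total radius $r_*$ such that
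$$\frac12\int|\nabla U|^2\ge\pi\sum_i|\deg(U,\partial B_i)|\,\ln\frac{r_*}{r'} .$$
The integral is taken over the part of $\bigcup B_i$ outside the original discs.

Apply this to $U=e^{2i\theta}$, starting with discs of radius 2 around the bad points. Both $r'$ and the integral are $O(\ln R)$. The strengths $q_i=(2\pi)^{-1}\oint_{\partial B_i}d\theta$ are multiples of $1/2$, and for large $R$ they obey
$$\sum_i|q_i|\le C/\alpha,\qquad\sum_iq_i=1 .\tag{13}$$
The second relation follows from the radial director outside the container.

Discs with $q_i\ne0$ are called *charged*. In each of the others we replace $\theta$ by a Lipschitz extension of its boundary values, with a Lipschitz constant bounded by $C$.

Put $\chi=\min\big(1,{\rm dist}(x,\bigcup B_i)\big)$, and add to $\varepsilon$ the indicator function of $\{\chi<1\}$. Then $\int_{r<9R}\varepsilon^2\le Cr_*^2$, and $|\nabla\theta|\le C\varepsilon$ outside the charged discs. Apply Eqs. (11) and (12) to $\chi Z$ and $\chi f$, and use $1-\chi\le\varepsilon^2$ and $|\nabla\chi|\le\varepsilon$. Both estimates then extend to functions supported anywhere outside the charged discs. The only change is an additional term $C\int\varepsilon^2|Z|$ on the right of Eq. (11).

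Consider an annulus $r_1<r<r_2$, with arbitrary centre, which lies within distance $9R$ of the axis and meets no charged disc. Let it enclose the strength $q$, and let $r_1\ge r_*^3$. We show that for each small $\eta>0$ and all large $R$,
$$\frac12\int_{\rm annulus}|\nabla g|^2\ge\gamma\pi\big[\min(|q|,1)-C\eta\big]\ln\frac{r_2}{r_1}-C_\eta .\tag{14}$$
The essential case is $|q|=1/2$. The usual estimate, quadratic in $q$, would give only half of this bound. It would then leave room for lowering the energy by splitting the centre of the pattern into two disclinations.

We may assume $q\neq0$ and $r_2/r_1>8/\eta$. Take polar coordinates $(r,\varphi)$ about the centre of the annulus and put $\beta=\theta-\varphi$. Then
$$r^{-1}\partial_\varphi\theta=k\cos\beta+\sin\beta\;\mathbf n\cdot\nabla\theta .$$
Let $0\le a(r)\le1$ be a cutoff supported in the annulus, equal to 1 on $[2r_1,r_2/2]$, with $|a'|\le C/r$. Let $0\le H(\beta)\le1$ be smooth and $\pi$-periodic. We choose
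$$f=\pm\,a(r)H(\beta)\,\frac{\cos\beta}{r}.$$
Here $|f|\le1/r$ and $|\nabla f|\le C_H(r^{-2}+\varepsilon/r)$. The same bounds hold for $Z=aH\sin\beta/r$. All errors in Eqs. (11) and (12) are consequently at most
$$C_H\int\Big(\frac{\varepsilon^2}{r}+\frac{\varepsilon}{r^2}+\frac1{r^3}\Big)\le\frac{C_H}{r_*}.$$
Since $f^2\le aH/r^2$, we obtain
$$\frac12\int_{\rm annulus}|\nabla g|^2\ge\gamma\int a(r)\Big[\pm\oint H\,d\theta-\frac12\oint H\,d\varphi\Big]\frac{dr}r-\frac{C_H}{r_*}.\tag{15}$$

If $|q|\ge1$, take $H=1$ and the sign of $q$. The bracket equals $2\pi|q|-\pi\ge\pi$, which proves Eq. (14).

If $|q|=1/2$, take the plus sign, with $H=1$ for $|\sin\beta|\le2\eta$ and $H=0$ for $|\sin\beta|\ge3\eta$. Let $m(r)=\oint H\,d\varphi$. The total change of $\beta$ around a circle is $2\pi(q-1)$, so $\oint H\,d\beta=O(\eta)$. The bracket in Eq. (15) is thus $m(r)/2+O(\eta)$. It remains to show that $m$ is at least about $\pi$ on average.

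For this we use the impact parameter $p=r\sin\beta$ of the normal. Direct differentiation gives
$$\nabla p\times\nabla\theta=\mathbf n\cdot\nabla\theta .$$
Let $0\le J\le1$ be smooth and even, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Define
$$T_\lambda(r)=\oint J(p/\lambda)\,d\theta .$$
For a radial function $a_1$ with compact support in the annulus, integration by parts gives
$$\int a_1'(r)\,T_\lambda(r)\,dr=-\int a_1\,\lambda^{-1}J'(p/\lambda)\;\mathbf n\cdot\nabla\theta .\tag{16}$$

Choose a smooth $\mu\ge0$, supported in $(1,2)$, with $\int\mu(t)\,dt/t=1$. For $2r_1\le\lambda\le\eta r_2/4$ take
$$a_1'(r)=\frac{\mu(2r/\lambda)-\mu(\eta r/\lambda)}{r}.$$
The factor $Z=a_1J'/\lambda$ in Eq. (16) is odd. It satisfies $|Z|\le C/\lambda$ and $|\nabla Z|\le C_\eta(\lambda^{-2}+\varepsilon/\lambda)$, and is supported in $r<2\lambda/\eta$. By Eq. (11), the right side of Eq. (16) is at most $C_\eta/r_*$ in magnitude. For $r<\lambda$ we have $T_\lambda=2\pi q$, and hence
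$$\int\mu(\eta r/\lambda)\,T_\lambda(r)\,\frac{dr}r=2\pi q+O(C_\eta/r_*).$$

In this integral $r>\lambda/\eta$, which implies $J(p/\lambda)\le H(\beta)$. Writing $d\theta=d\varphi+d\beta$ as before, we get
$$-C\eta\le T_\lambda(r)\le m(r)+C\eta .$$
The first inequality excludes $q=-1/2$. For $q=1/2$ the second gives $\int\mu(\eta r/\lambda)\,m(r)\,dr/r\ge\pi-C\eta$. Integration with $d\lambda/\lambda$ over the allowed range yields
$$\int a(r)\,m(r)\,\frac{dr}r\ge(\pi-C\eta)\ln\frac{\eta r_2}{8r_1}.$$
Together with Eq. (15), this proves Eq. (14).

---

*Lower bound for an arbitrary folding.*

**Entry 6.** Take any sequence of sheets with $R\to\infty$ and $X\le\ln R$, along which $X/\ln R$ converges. By Eq. (13) we can pass to a subsequence on which the number $N$ of charged discs and their strengths are constant. We can also arrange that their centres $x_i$ have limits
$$t_{ij}=\lim\frac{\ln(1+|x_i-x_j|)}{\ln R}\in[0,1].$$

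Let $[t,t']\subset(3\alpha,1)$ contain none of the $t_{ij}$. The relation $t_{ij}<t$ divides the charged discs into clusters. Around one centre $x_i$ in each cluster draw the annulus $R^t<|x-x_i|<R^{t'}$. For large $R$ these annuli are disjoint and meet no charged disc. Annuli belonging to disjoint closed intervals of exponents are also disjoint.

For each interval the enclosed strengths add up to 1, so that $\sum\min(|q|,1)\ge1$. Choose finitely many such intervals which almost exhaust $(3\alpha,1)$. Summing Eq. (14) and using Eq. (4) gives
$$\lim\frac X{\ln R}\ge\gamma\pi(1-CN\eta)(1-3\alpha).$$
Now let $\eta\to0$, then $\alpha\to0$, and finally $\gamma\to1/45$. The limit is at least $\pi/45$, which proves part (a).

---

*Double spiral with two connection lines.*

**Entry 7.** A spiral of uniform pitch leaves a wedge-shaped gap along the circular wall. To avoid this we concentrate the radial advance of each turn in a narrow seam. Its parabolic shape is that of the distortion around a smectic dislocation [17].

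Let $h(t)$ be smooth, with $h=0$ for $t\le-1$, $h=1$ for $t\ge1$, and $h'>0$ in between. Choose $r_0$ in a fixed interval of large numbers so that $R-r_0$ is an odd integer. For $r_0\le r\le R$ and $|\varphi|\le\pi$ define
$$u=R-r+4h\Big(\frac{r\varphi}{\Lambda(r)}\Big),\qquad\Lambda^2=r_0+\frac{r(R-r)}R .$$
This phase increases by 4 in one turn. The symbols $s,e,\mathbf n,\theta,k$ now refer to this $u$.

The *seam* is the region $|r\varphi|\le\Lambda$. Put $E=\Lambda^{-2}$ in the seam and $E=0$ elsewhere. From $\Lambda^2\le2r$, $|\Lambda'|\le1/(2\Lambda)$ and $|\Lambda''|\le C/\Lambda^3$ we find
$$\partial_ru=-1+O(E),\quad e=O(E),\quad\Delta u=-\frac1r+O(E),\quad k=O\Big(\frac1r+E\Big).$$
Since $\Lambda^2\ge r_0+\frac12\min(r,R-r)$, we also have
$$\int\Big(E^2+\frac Er\Big)\le C\int_{r_0}^R\Big(\frac1{\Lambda^3}+\frac1{r\Lambda}\Big)dr\le C .\tag{17}$$

For large $r_0$ we have $\partial_ru\le-1/2$, while $\partial_\varphi u\ge0$. The levels $u\equiv0$ and $u\equiv2\pmod4$ are therefore two interleaved spiral arms. Each starts on the circle $r=r_0$ and is followed until it first meets the wall. Joining their inner ends by a chord produces a simple arc $\Sigma$.

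Let $\chi$ be a smooth cutoff which vanishes near the central disc $r\le r_0$ and near the part of the wall inside the seam. It can be chosen to equal 1 outside a set of bounded area and to have bounded derivatives. Then $\psi_1=\chi(1-s^2)/2$ vanishes on $\Gamma$. With $g_1=\psi-\psi_1$, the same expansion as in Entry 2 gives
$$X=\frac P3-\int s^2\,\frac{1+|\nabla u|^2}2+\frac12\int_D|\nabla g_1|^2+O(1),\tag{18}$$
where integrals involving $u$ are over $r_0<r<R$.

Apply the divergence theorem to $s^3\mathbf n/3$ in the channels between the folds. The outward flux is $1/3$ per unit length on each side of the sheet and on the wall, apart from pieces of bounded length. Thus
$$\frac P3=\int s^2|\nabla u|+\frac13\int s^3k+O(1).$$
With the continuous function $Y=(s^4-1)/12$ we have $s^3k/3=\nabla Y\times\nabla\theta+O(|ek|)$. The first term integrates to boundary contributions. These are bounded because $Y=0$ on the wall outside the seam. The integral of the second term is bounded by Eq. (17). Since $(1+|\nabla u|^2)/2\ge|\nabla u|$, Eq. (18) reduces to
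$$X\le\frac12\int_D|\nabla g_1|^2+C .$$

In the channels, where $\chi=1$,
$$1+\Delta\psi_1=1-|\nabla u|^2-s\,\Delta u=\frac sr+O(E).$$
Introduce the field
$$\mathbf j=\chi\Big(\frac{s^2}2-\frac16\Big)\frac{\nabla u}r .$$
Where $\chi=1$ its divergence is also $s/r+O(E)$. Hence $1+\Delta\psi_1-\nabla\cdot\mathbf j$ is bounded in $L^2(D\setminus\Sigma)$.

From any point of $D$, an outward radial segment of bounded length reaches $\Gamma$. This gives $\|g_1\|_2\le C\|\nabla g_1\|_2$. Testing $-\Delta g_1=1+\Delta\psi_1$ with $g_1$, we obtain $\|\nabla g_1\|_2\le\|\mathbf j\|_2+C$.

The average of $(s^2/2-1/6)^2$ over $[-1,1]$ is $1/45$. The seam contributes $O(1)$ to $\|\mathbf j\|_2^2$, and outside it $s$ is a periodic sawtooth in $r$. Therefore $\|\mathbf j\|_2^2=(2\pi/45)\ln R+O(1)$ and
$$X\le\frac\pi{45}\ln R+C\sqrt{\ln R}.$$
This proves part (b).

---

*Coaxial arrangement of all low-energy foldings.*

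**Entry 8.** We return to an arbitrary sheet, with no restriction on $X$, and to the fields of Entry 4 with a fixed $\varepsilon_0$. Polar coordinates are centred on the rotation axis, and $\beta=\theta-\varphi$.

Identify vectors with complex numbers, put $z=x_1+ix_2$, and define
$$\Phi(z,\theta)=-\tfrac18\,\bar z^{\,3}e^{4i\theta}-\tfrac14\,z^3e^{-2i\theta},\qquad\Phi_0(z)=\Phi(z,\varphi)=-\tfrac38\,r^2z .$$
The field $\Phi$ is $\pi$-periodic in $\theta$, so it is single-valued also around disclinations. It satisfies $\partial_\theta\Phi=r^3\sin3\beta\;\mathbf n$, and its divergence at fixed $\theta$ is $-\frac32r^2\cos2\beta$. On $G$ we therefore have
$$\nabla\cdot\big[\Phi(z,\theta(z))-\Phi_0(z)\big]=3r^2\sin^2\beta+r^3\sin3\beta\;\mathbf n\cdot\nabla\theta .\tag{19}$$

Let $\chi$ rise linearly from 0 to 1 as the distance to the bad points grows from 2 to 3. The set $\{\chi<1\}$ has area at most $CM$. Let $a(r)$ fall linearly from 1 to 0 between $2R$ and $3R$. Multiply Eq. (19) by $a\chi$ and integrate. Three error terms appear.

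1. The term with $\nabla\chi$ is $O(R^3M)$.
2. The term with $\nabla a$ is $O(R^3)$, because $|\Phi-\Phi_0|\le CR^2$ on its support.
3. By Eq. (11), the last term of Eq. (19) contributes at most $C\int_{r<3R}\varepsilon\,(R^2+R^3\varepsilon+R^3|\nabla\chi|)\le CR^3M$.

It follows that
$$\int_D\chi\,r^2\sin^2\beta\le CR^3M .\tag{20}$$

It remains to pass from the director to the counterflow. Let $\partial_\tau$ be the derivative perpendicular to $\mathbf n$. Equation (10) gives $|\partial_\tau c|\le C\varepsilon$. For $\delta<1$ we have $\nabla\psi_0=-(1-\delta)\nabla c/(\pi\sin\pi\delta)$, while $\nabla\psi_0=0$ for $\delta>1$. Hence on $G$,
$$|\partial_\varphi\psi_0|\le r\big(|\sin\beta|+C\varepsilon/\delta\big).$$

We use this estimate where $\chi=1$ and $\delta\ge R^{-1/2}$. By Eq. (2) and the bound $P\le3X+3\pi R^2/2$, the rest of $D$ has area at most $C(M+R^{3/2})$. There we use $|\nabla\psi_0|\le1$. Adding the contribution of $g$ from Eq. (3) and using Eq. (20), we arrive at
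$$\int_D(\partial_\varphi\psi)^2\le C\big(R^3M+R^{7/2}\big).$$
In the present units $Q=3(\pi R^4)^{-1}\int_D(\partial_\varphi\psi)^2$. Thus $Q\le C(X/R+R^{-1/2})$, which is part (c) and completes the proof of the Theorem.
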